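\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Ap}{\vec A_{\rm pure}}
\newcommand{\Dp}{\vec D_{\rm pure}}
\begin{document}

\title{COMPLETE GAUGE-INVARIANT SPIN DECOMPOSITION\\ WITHOUT GRIBOV AMBIGUITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct a gauge-invariant decomposition of the QCD angular momentum into
quark spin, quark orbital, gluon spin, and gluon orbital parts which is
single-valued for localized gluon fields of any strength. It refines Ji's
three-term decomposition. The gluon spin refers to no preferred point or
direction, equals the usual photon spin for Abelian fields, and is additive
over widely separated systems. The pure-gauge part of the potential is the end
point of the spatial gradient flow, which I prove to exist with no smallness
assumption. For fields of finite mean radius the physical part lies in $L^p$
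for every $p>3$, and no covariant prescription can reach $p=3$. The results are
exact statements about field configurations; renormalization is not addressed.
\end{abstract}

\maketitle

Polarized deep-inelastic scattering assigns only about a third of the nucleon
spin to quark helicity \cite{review}. Ji accounted for the rest with two
gauge-invariant quantities, the quark orbital and the total gluon angular
momentum, and related them to deeply-virtual Compton scattering \cite{ji}. His
gluon term cannot be divided into local gauge-invariant spin and orbital parts.
Can it be divided nonlocally, in a way that respects the symmetries of space and
stays unambiguous when the fields are strong?

The four terms of Jaffe and Manohar \cite{jm} become gauge invariant once the
potential is split into a pure gauge and a covariant ``physical'' field, as Chen
{\it et al.} observed \cite{chen}. The difficulty lies in the splitting. Their
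Coulomb condition, which also underlies lattice studies of the gluon spin
\cite{lattice}, determines it as a power series in the coupling. For strong
fields one meets the Gribov ambiguity \cite{gribov,singer,lavelle}, a concern
raised in this context by Wakamatsu \cite{waka}. Wilson-line constructions
\cite{hatta} avoid this problem but single out a direction or a point, and the
variables of Ref.~\cite{pak} depend on the history of the field in time.

In this Letter I give a splitting at fixed time which has none of these defects.
It uses the Yang-Mills heat flow, known on the lattice as the gradient flow
\cite{luscher}. Fixing a gauge by a heat flow is Tao's idea \cite{tao}. Oh
applied it to Yang-Mills fields in three dimensions over a finite flow time
\cite{oh}. Oh and Tataru took the flow to infinite time in four dimensions,
below an energy threshold \cite{ot}. In three dimensions the flow is known to
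exist for all times \cite{rade,cg,oh}. What is needed here is that it ends at a
pure gauge, at a rate which is uniform in the positions of distant fields. I
prove this with no threshold, and show that the resulting fall-off of the
physical field is the best possible.

I take the gauge group $SU(N_c)$ and absorb the coupling into the fields, so that
$\vec D=\vec\nabla-i\vec A$, $\vec B=\vec\nabla\times\vec A-i\vec A\times\vec A$,
and Gauss's law reads $(\vec D\cdot\vec E)^b=\rho^b\equiv\psi^\dagger t^b\psi$.
In gauge-invariant densities, color indices are summed. Ji's decomposition is
$\vec J=\vec J_q+\vec J_g$, with
\begin{equation}
\vec J_q=\int d^3x\,\psi^\dagger\Big[\tfrac12\vec\Sigma+\vec x\times(-i\vec D)\Big]\psi\ ,
\qquad
\vec J_g=\int d^3x\;\vec x\times(\vec E\times\vec B)\ .
\label{ji}
\end{equation}
I call a potential {\it localized} if it is smooth, it and each of its
derivatives are bounded, and
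\begin{equation}
\int d^3x\,(1+r)^\kappa|\vec B|^2<\infty
\qquad\text{for some }\tfrac12<\kappa\le1\ ,
\label{loc}
\end{equation}
where $r=|\vec x|$. There is no limit on the strength of the field. It may
fall as slowly as $r^{-7/4-\epsilon}$, in which case $r^2|\vec B|$ is large even
at infinity. With $e=|\vec B|^2/2$ and any $N$ points $\vec x_n$, I define
\begin{equation}
W=\int d^3x\,e\ ,\qquad I=\int d^3x\;e\,\min_n|\vec x-\vec x_n|^\kappa\ .
\end{equation}
Below, $\|\cdot\|_p$ is the $L^p$ norm on space and $C$ denotes various constants.

Now let the potential evolve in an auxiliary parameter $s$,
\begin{equation}
\partial_s\vec A(s)=\vec V(s)\equiv-\vec D(s)\times\vec B(s)\ ,\qquad \vec A(0)=\vec A\ ,
\label{flow}
\end{equation}
and define its pure-gauge and physical parts by
\begin{equation}
\Ap=\lim_{s\to\infty}\vec A(s)\ ,\qquad
\vec a=\vec A-\Ap=\int_0^\infty ds\;\vec D(s)\times\vec B(s)\ .
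\label{split}
\end{equation}
The following statements hold for every localized potential.

(i) {\it The limit exists, uniformly in space and with all derivatives, and has
zero field strength.}

(ii) {\it Under a gauge transformation, $\vec a\to U\vec aU^\dagger$. The
splitting commutes with translations, rotations, space inversion and dilations.
For an Abelian field of any strength, $\vec a$ is the transverse potential.}

(iii) {\it One has $\vec a\in L^p$ for all $p>3\kappa/(2\kappa-1)$. For
$\kappa=1$ and $3<p<6$, in terms of the mean radius $\ell=I/W$,}
\begin{equation}
\|\vec a\|_p\le C\,\ell^{\,3/p-1}(NI)^{1/2}(1+NI)^{3/2-3/p}\ ,
\label{bound}
\end{equation}
{\it where $C$ depends only on $p$ and $N_c$.}

(iv) {\it Let localized potentials $\vec A^{(m)}$ converge to $\vec A$ uniformly
on bounded sets, with $m$-independent bounds on $W$, on $I$, and on the
potentials and each of their derivatives. Here $\kappa$ and $N$ are fixed, but
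the points $\vec x_n$ may move arbitrarily. Then $\vec a^{(m)}\to\vec a$ uniformly
on bounded sets.}

Thus $\Ap=0$ is a global gauge condition whose only residual freedom is a
constant color rotation. Statement (iv) contains both continuity and the cluster
property. The latter is essential if the gluon spin of one nucleon is not to
depend on matter far away. It rules out such devices as a radial gauge about the
center of energy.

Given the splitting, one has
\begin{align}
\vec J&=\vec S_q+\vec L_q+\vec S_g+\vec L_g\ ,\nonumber\\
\vec S_q&=\int d^3x\,\psi^\dagger\tfrac12\vec\Sigma\,\psi\ ,&
\vec L_q&=\int d^3x\,\psi^\dagger\,\vec x\times(-i\Dp)\,\psi\ ,\nonumber\\
\vec S_g&=\int d^3x\,\vec E\times\vec a\ ,&
\vec L_g&=\int d^3x\,E_j\,(\vec x\times\Dp)\,a_j\ ,
\label{four}
\end{align}
where $\Dp=\vec\nabla-i\Ap$. The algebraic form is that of Ref.~\cite{chen}; the
new ingredient is $\vec a$. I shall show that Eq.~(\ref{four}) holds, with all
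four integrals absolutely convergent, for smooth fields obeying Gauss's law
whenever $\vec A$ is localized and, for some $0<\delta\le1$,
\begin{equation}
\int d^3x\,(1+r)\Big[|\vec B|^2+|\vec D\times\vec B|^2+|\psi|^2+|\vec D\psi|^2
+(1+r)^\delta|\vec E|^2\Big]<\infty\ .
\label{fin}
\end{equation}

I begin the proof with the short-time properties of the flow. These arguments are
standard \cite{donaldson,cg,weinkove}, and I include them to cover the present
class of fields. Adding $\vec D(\vec\nabla\cdot\vec A)$ to the right side of
Eq.~(\ref{flow}) gives a semilinear heat equation. Iteration solves it, with all
derivatives bounded, for a time that depends only on the bounds for $\vec A$ and
its first derivatives. The gauge transformation
$\vec A\to U\vec AU^\dagger+iU\vec\nabla U^\dagger$ with
$\partial_sU=-iU\,\vec\nabla\cdot\vec A$ and $U(0)=1$ removes the added term.

The solution is unique among those bounded with all derivatives. Indeed,
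$\vec D\cdot\vec V=0$ identically, so the difference $\vec b$ of two solutions
obeys
\begin{equation}
\partial_s\vec b=D^2\vec b-\vec D(\vec D\cdot\vec b)+O(|\vec b|)\ ,\qquad
\partial_s(\vec D\cdot\vec b)=O(|\vec b|)\ .
\end{equation}
After an integration by parts, $Y=\int d^3x\,e^{-r}(|\vec b|^2+|\vec D\cdot\vec b|^2)$
satisfies $dY/ds\le CY$, and hence $Y=0$.

From $\partial_s\vec B=\vec D\times\vec V$, $\vec D\cdot\vec B=\vec D\cdot\vec V=0$
and Kato's inequality, one finds
\begin{equation}
(\partial_s-\nabla^2)|\vec B|\le C|\vec B|^2\ ,\qquad
(\partial_s-\nabla^2)|\vec V|\le C|\vec B||\vec V|\ .
\label{kato}
\end{equation}
There are also two local identities,
\begin{equation}
\partial_se=\vec\nabla\cdot\vec P-|\vec V|^2\ ,\qquad P_i=\partial_jT_{ij}\ ,
\label{local}
\end{equation}
where $\vec P=\vec V\times\vec B$ and $T_{ij}=\delta_{ij}e-B_iB_j$ is the magnetic
stress tensor. On a compact interval of $s$, Eq.~(\ref{kato}) and the maximum
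principle give $|\vec B(s)|\le C\exp(s\nabla^2)|\vec B(0)|$, so the integral in
Eq.~(\ref{loc}) stays bounded. Multiply the first identity by
$(1+r^2)^{\kappa/2}$ and the square of a spatial cutoff. The Schwarz inequality
then shows that $\int ds\,d^3x\,(1+r)^\kappa|\vec V|^2$ is finite on that
interval. This justifies the integrations by parts below. In particular the energy $W(s)$
of the flowed field obeys $dW/ds=-\|\vec V\|_2^2$.

Fix $s_1$ and a number $w\ge W(s_1)$, and put $\mu(h)=\|\vec B(s_1+h)\|_\infty$.
The heat operator $\exp(h\nabla^2)$ maps $L^2$ to $L^p$ with norm $Ch^{-\theta}$,
where
\begin{equation}
\theta=\frac34-\frac3{2p}\ ,\qquad 2\le p\le\infty\ .
\end{equation}
Since $\|\,|\vec B|^2\|_2\le(2w)^{1/2}\mu$, Eq.~(\ref{kato}) gives
\begin{equation}
\mu(h)\le Cw^{1/2}\Big[h^{-3/4}+\int_0^hdh'\,(h-h')^{-3/4}\mu(h')\Big]\ .
\end{equation}
Take the supremum of $h^{3/4}\mu(h)$ over $h\le c_0/w^2$. For a small universal
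$c_0$ the integral is absorbed by the left side, and
$\mu(h)\le Cw^{1/2}h^{-3/4}$. In this range, therefore, $\mu(h)\le C/h$ and
$\int_0^h\mu\le C$. The second inequality in Eq.~(\ref{kato}) then implies
$\|\vec V(s_1+h)\|_p\le Ch^{-\theta}\|\vec V(s')\|_2$ for
$s_1\le s'\le s_1+h/2$. Averaging over $s'$ yields the first of the estimates
\begin{equation}
\|\vec V(s_1+h)\|_p^2\le\frac{C}{h^{1+2\theta}}\int_{s_1}^{s_1+h}ds\,\|\vec V\|_2^2\ ,
\qquad
\|D^k\vec B(s_1+h)\|_\infty\le\frac{C_k}{h^{1+k/2}}\ ,
\label{smooth}
\end{equation}
valid for $h\le c_0/w^2$.

For the second, rescale to $h=1$, so that $\vec B$ is bounded on the later half
of the interval. Suppose the derivatives of order below $k$ are bounded from
some $s'$ on. Differentiating the equation for $\vec B$ gives
$(\partial_s-\nabla^2)|D^j\vec B|^2\le-2|D^{j+1}\vec B|^2+C(1+|D^j\vec B|^2)$
for $j\le k$. The maximum principle, applied to
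$(s-s')|D^k\vec B|^2+M|D^{k-1}\vec B|^2$ with $M$ large, bounds $D^k\vec B$ on the
later half of the remaining interval. This completes the induction.

Ordinary derivatives are controlled by covariant ones. The difference
$\partial^k\vec V-D^k\vec V$ is a sum of products of one $\partial^j\vec V$ with
factors $\partial^i\vec A$, where $i,j<k$. So, by induction, if every
$\|D^k\vec V\|_\infty$ is integrable over an interval of $s$, then so is every
$\|\partial_s\partial^k\vec A\|_\infty$. By Eq.~(\ref{smooth}) with $w=W$, this
applies to any finite interval, and the flow continues for all $s$.

The main step is to control large $s$. I claim that for any $\ell>0$ and
$\frac14<\alpha<\frac\kappa2$,
\begin{equation}
W(s)\le C\,N\Big(W+\frac I{\ell^\kappa}\Big)\Big(1+\frac s{\ell^2}\Big)^{-\alpha}\ ,
\label{decay}
\end{equation}
where $C$ depends only on $\alpha$ and $\kappa$. The bound is linear in the
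initial energy density, however strong the field is.

Consider a weight $\phi=\exp f$. By Eq.~(\ref{local}), the derivative of
$\int\phi e$ contains the term $-\int\vec\nabla\phi\cdot\vec P$, which also equals
$-2\int\vec\nabla\phi\cdot\vec P-\int T_{ij}\partial_i\partial_j\phi$. Completing
the square and using
$T_{ij}\partial_if\partial_jf=|\vec B\times\vec\nabla f|^2-e|\vec\nabla f|^2$,
one finds
\begin{align}
\frac d{ds}\int d^3x\,\phi\,e&=\int d^3x\,\phi\Big(Q[f]-|\vec V+\vec B\times\vec\nabla f|^2\Big)\ ,
\nonumber\\
Q[f]&=\big(\partial_sf+|\vec\nabla f|^2\big)e-T_{ij}\partial_i\partial_jf\ .
\label{mono}
\end{align}
The choice $\phi=\sqrt s\,\exp(r^2/4s)$ gives $Q=0$. This is the known expanding
counterpart of Hamilton's monotonicity formula \cite{hamilton}. It is of no use
here, since its integral diverges for fields with power-law tails. I need a
weight with $Q\le0$ that grows only like $r^\kappa$.

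Put $\sigma=s+\ell^2$, $z=r/\sqrt\sigma$, and
\begin{equation}
f=\alpha\ln\sigma+\int_0^zv(z')\,dz'\ ,\qquad
v(z)=\begin{cases}\alpha z\ ,&z\le R\ ,\\[2pt]
\kappa/z+R(\alpha R^2-\kappa)/z^2\ ,&z\ge R\ ,\end{cases}
\label{weight}
\end{equation}
where $R^2=3/\eta$ and $\eta=\kappa/2-\alpha$. Then $\alpha R^2>\kappa$, the
function $v$ is continuous and bounded, and $\phi$ lies between two constant
multiples of $\sigma^\alpha(1+z)^\kappa$. Write $e=e_r+e_\perp$ for the
contributions of the radial and angular components of $\vec B$. The radial stress
is $e_\perp-e_r$ and the two angular stresses add up to $2e_r$. Hence
\begin{equation}
\sigma Q=\Big(\alpha-\frac{zv}2+v^2-v'\Big)e_\perp
+\Big(\alpha-\frac{zv}2+v^2+v'-\frac{2v}z\Big)e_r\ .
\end{equation}
For $z<R$, both brackets equal $-\alpha(\frac12-\alpha)z^2\le0$. For $z>R$ one has
$0\le-v'\le2v/z$, so both are at most
\begin{equation}
G(q)=\alpha-\frac q2+\frac{q(q+2)}{z^2}\ ,\qquad q=zv\in[\kappa,\alpha z^2]\ .
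\end{equation}
The function $G$ is convex. At the end points,
$G(\kappa)\le-\eta+3/z^2\le0$ and $G(\alpha z^2)\le\alpha(3-\eta z^2)\le0$.
Thus $Q\le0$ everywhere.

Such weights can be combined without loss. Let $f_n$ be the function
(\ref{weight}) centered at $\vec x_n$, and set $\exp(-f)=\sum_n\exp(-f_n)$. The
numbers $p_n=\exp(f-f_n)$ are positive and sum to one. Let $K_{ij}$ be the
covariance matrix of the vectors $\vec\nabla f_n$ with these probabilities. Then
$\partial_sf=\sum p_n\partial_sf_n$,
$|\vec\nabla f|^2=\sum p_n|\vec\nabla f_n|^2-K_{ii}$, and
$\partial_i\partial_jf=\sum p_n\partial_i\partial_jf_n-K_{ij}$. Therefore
\begin{equation}
Q[f]=\sum_np_nQ[f_n]-K_{ij}B_iB_j\le0\ ,
\end{equation}
and $\int\phi e$ cannot increase. Now $\phi\ge\sigma^\alpha/N$ for all $s$, while
$\phi\le C\ell^{2\alpha}\min_n(1+|\vec x-\vec x_n|/\ell)^\kappa$ at $s=0$. This
proves Eq.~(\ref{decay}).

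To bound the integral in Eq.~(\ref{split}), consider $T\le s\le2T$. Take
$w\ge W(T/2)$ and $h=\min(T/2,c_0/w^2)$. Integrating the first estimate in
Eq.~(\ref{smooth}) gives $\int_T^{2T}ds\,\|\vec V\|_p^2\le Ch^{-2\theta}w$, and so
\begin{equation}
\int_T^{2T}ds\,\|\vec V\|_p\le C\,(Tw)^{1/2}\big(T^{-1}+w^2\big)^\theta\ .
\label{block}
\end{equation}
By Eq.~(\ref{decay}), the right side is $O(T^{(1-\alpha)/2-2\alpha\theta})$ at
large $T$. This is summable over $T=1,2,4,\ldots$ if $\alpha>1/(1+4\theta)$. Such
an $\alpha<\kappa/2$ exists precisely when $p>3\kappa/(2\kappa-1)$, which includes
$p=\infty$. The interval $s\le1$ is harmless, since there $\vec V$ is bounded
and $\int ds\,\|\vec V\|_2^2\le W$. This gives the first part of (iii).

For $\kappa=1$, rescale so that $\ell=I/W=1$, which leaves $I$ unchanged, and take
$w=CNI(1+T)^{-\alpha}$. The right side of Eq.~(\ref{block}) is then at most
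$C(NI)^{1/2}(1+NI)^{2\theta}$ times the above power of $T$ for $T\ge1$, and times
$T^{1/2-\theta}$ for $T\le1$. For $3<p<6$ the sum over all dyadic $T$ converges,
which proves Eq.~(\ref{bound}).

For $s\ge1$, Eq.~(\ref{decay}) allows $h$ to be a small multiple of $s^{2\alpha}$
in Eq.~(\ref{smooth}). Hence
\begin{equation}
\|\vec B(s)\|_\infty\le Cs^{-2\alpha}\ ,\qquad
\|D^k\vec V(s)\|_\infty\le C_ks^{-(3+k)\alpha}\ .
\label{late}
\end{equation}
The second bound is integrable for $k\ge1$ because $\alpha>\frac14$, and $k=0$ is
covered by Eq.~(\ref{block}). So $\vec A(s)$ converges with all derivatives, and
its field strength tends to zero. This is (i).

If two localized potentials are related by a gauge transformation, then
$\vec\nabla U=i(\vec A'U-U\vec A)$ shows that $U$ has bounded derivatives. By
uniqueness, the same $U$ relates their flows, and so
$\vec a\,'=U\vec aU^\dagger$. This formula also extends the definition
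consistently to all smooth gauge transforms of a localized potential, with no
condition at infinity. The space symmetries follow from uniqueness in the same
way, with $s$ rescaled under dilations. For an Abelian field,
$\vec B(s)=\exp(s\nabla^2)\vec B$, and Eq.~(\ref{split}) becomes
\begin{equation}
\vec a(\vec x)=\int d^3y\,\frac{\vec B(\vec y)\times(\vec x-\vec y)}{4\pi|\vec x-\vec y|^3}\ ,
\end{equation}
the transverse potential. This proves (ii).

Under the assumptions of (iv), all the preceding estimates are uniform in $m$.
By the Arzel\`a-Ascoli theorem, every subsequence of the flows $\vec A^{(m)}(s)$
has a further subsequence converging, with all derivatives, on bounded sets of
$\vec x$ and $s$. The limit solves Eq.~(\ref{flow}) and has bounded derivatives,
so it is $\vec A(s)$. The tail $\int_T^\infty ds\,\|\vec V^{(m)}\|_\infty$ is
uniformly small at large $T$, because Eq.~(\ref{decay}) does not involve the
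distances between the points $\vec x_n$. This proves (iv).

I now return to the angular momentum and assume Eq.~(\ref{fin}), so that
$\kappa=1$. Since $\Ap$ is flat, the field strength is
$F_{kj}=D_{{\rm pure},k}\,a_j-D_ja_k$. With $(\vec E\times\vec B)_k=E_jF_{kj}$ and
Gauss's law, one gets
\begin{equation}
\vec x\times(\vec E\times\vec B)=\vec E\times\vec a+E_j(\vec x\times\Dp)a_j
+\rho\,\vec x\times\vec a-\partial_j\big(E_j\,\vec x\times\vec a\big)\ .
\label{ident}
\end{equation}
The product $|\vec E||\vec a|$ is integrable. This follows from H\"older's
inequality with $p$ slightly above 3 in (iii), since
$(1+r)^{(1+\delta)/2}\vec E\in L^2$ and $(1+r)^{-(1+\delta)/2}$ belongs to
$L^{2p/(p-2)}$. So $\vec S_g$ converges absolutely. For the same reason, the last
term in Eq.~(\ref{ident}), integrated against a cutoff $\zeta(\vec x/L)$, tends to
zero as $L\to\infty$. The quark terms and
$\vec L_{\rm pot}=\int d^3x\,\rho\,\vec x\times\vec a$ converge absolutely because
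$\vec a$ is bounded.

For $\vec L_g$ it is enough to show that
$(1+r)^{(1-\delta)/2}D_{\rm pure}\vec a\in L^2$. Take one center at the origin,
$\ell=1$, and $\eta=\frac12-\alpha<\delta/14$. Put $\omega=(\sigma+r^2)^{1/2}$, so
that $\phi$ is comparable to $\sigma^{-\eta}\omega$. Because
$|\vec\nabla f|^2\le C/\sigma$, the square in Eq.~(\ref{mono}) gives, for $T\ge1$,
\begin{equation}
\int_{T/2}^{2T}ds\int d^3x\,\omega|\vec V|^2\le CT^\eta\ .
\end{equation}
Next integrate
$(\partial_s-\nabla^2)|\vec V|^2\le-2|D\vec V|^2+C|\vec B||\vec V|^2$ against
$\omega$ and a cutoff in $s$. Using $|\partial_s\omega|+|\nabla^2\omega|\le C\omega/\sigma$
and Eq.~(\ref{late}), one finds
$\int_T^{2T}ds\int d^3x\,\omega|D\vec V|^2\le CT^{3\eta-1}$. Again by
Eq.~(\ref{late}), $\|\vec A(s)-\Ap\|_\infty\le Cs^{3\eta-1/2}$, so the same
integral with $D_{\rm pure}$ in place of $D$ is at most $CT^{7\eta-1}$. Finally,
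$(1+r)^{1-\delta}\le CT^{-\delta/2}\omega$, whence
\begin{equation}
\int_T^{2T}ds\,\big\|(1+r)^{(1-\delta)/2}D_{\rm pure}\vec V\big\|_2
\le CT^{(14\eta-\delta)/4}\ .
\end{equation}
This is summable over dyadic $T\ge1$. On $0\le s\le1$ the same differential
inequality needs no cutoff in $s$, since $\int\omega|\vec V(0)|^2$ is finite by
Eq.~(\ref{fin}). Thus $\vec L_g$ converges absolutely.

Integrating Eq.~(\ref{ident}) and using $-i\vec D=-i\Dp-\vec a$, one obtains
\begin{equation}
\vec J_q=\vec S_q+\vec L_q-\vec L_{\rm pot}\ ,\qquad
\vec J_g=\vec S_g+\vec L_g+\vec L_{\rm pot}\ .
\label{refine}
\end{equation}
The sum of these relations is Eq.~(\ref{four}). They also show that Ji's
$\vec J_g$ itself separates into the spin $\vec S_g$ and an orbital part, with
$\vec L_{\rm pot}$ the potential angular momentum of Ref.~\cite{waka}.

By (ii), every term in Eq.~(\ref{refine}) is a gauge-invariant pseudovector,
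and $\vec S_g$ does not depend on the origin. If $N$ compactly supported
configurations are moved far apart, (iv) applied around each of them shows that
$\vec S_g$ tends to the sum of their separate gluon spins. Moreover,
$\Dp=U\vec\nabla U^\dagger$ for a globally defined $U$. The one-body operator
$\vec x\times(-i\Dp)$ therefore obeys the angular momentum algebra in every
localized background, which $\vec x\times(-i\vec D)$ in general does not.

One may ask whether another prescription would give a physical field that falls
faster than in (iii). It cannot. {\it Any rule that assigns a smooth flat $\Ap$
to each localized potential, and commutes with rotations, space inversion and
constant color rotations, gives $\vec a\notin L^3$ for some field with compactly
supported $\vec B$.}

The example is a hedgehog of the kind familiar from the Coulomb gauge
\cite{gribov,jmr}. Let $n=\hat x\cdot\vec\tau$, with the Pauli matrices acting on
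the first two colors, and take
\begin{equation}
\vec A=i\chi(r)\,n\vec\nabla n\ ,
\label{hedge}
\end{equation}
where $\chi$ is smooth, vanishes near the origin, and equals one for $r\ge1$.
The potential has no radial component. For $r\ge1$ it is a pure gauge of
magnitude $c/r$, with $c>0$. It is invariant under inversion, and a rotation $O$
acts on it as conjugation by the corresponding $SU(2)$ matrix $u_O$.

Write $\Ap=iU\vec\nabla U^\dagger$ with $U(0)=1$, which fixes $U$. Covariance of
the rule requires
\begin{equation}
U(-\vec x)=U(\vec x)\ ,\qquad U(O\vec x)=u_OU(\vec x)u_O^\dagger\ .
\end{equation}
Consider the rotations by $\pi$ about $\hat x$ and about a perpendicular axis.
They send $\vec x$ to $\pm\vec x$, so $U(\vec x)$ commutes with both of their
matrices. These two matrices generate an algebra containing every $u_O$. Hence
$U(O\vec x)=U(\vec x)$, and $\Ap$ is purely radial. The angular components of
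$\vec a$ are then those of $\vec A$. So $|\vec a|\ge c/r$ for $r\ge1$, and
$\vec a$ lies in no $L^p$ with $p\le3$, as claimed.

This example explains why the usual route fails. The gauge transformation
$\exp(-i\pi\chi n/2)$ gives the potential (\ref{hedge}) compact support, so the
field is as well localized as one could wish. Yet any prescription that demands a
smooth $\vec a$ falling faster than $1/r$, or minimizing $\int|\vec a|^2$, must
here be undefined or multivalued, or else break a symmetry. If one admits $1/r$
tails in the Coulomb condition, even the vacuum has copies \cite{gribov}. The
flow admits such tails and still selects a single $\vec a$. There is no conflict
with Singer's theorem \cite{singer}, which assumes that space can be compactified
to a sphere. The example also shows that the exponent in Eq.~(\ref{decay}) cannot
exceed $\frac12$ even for compactly supported $\vec B$, since Eq.~(\ref{block})
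would then be summable at $p=3$.

Three comments are in order on the scope of the result. First, $\vec a$ is
nonlocal and refers to a time slice, so Ji's observation about local operators
stands, and his sum rule for $J_q$ and $J_g$ is unchanged. Second,
$\vec D\cdot\vec V=0$ implies the exact relation
\begin{equation}
\Dp\cdot\vec a=-i\int_0^\infty ds\,\big[A_j(s)-A_{{\rm pure},j}\,,\,V_j(s)\big]\ ,
\end{equation}
whose four-dimensional analog appears in Ref.~\cite{ot}. The right side is
quadratic in the fields. The splitting thus agrees with that of Chen {\it et al.}
at linear order and departs from it through non-Abelian terms.

Finally, I have worked with smooth localized configurations. The fluctuations of
the quantum vacuum are neither smooth nor localized. I have not constructed the
renormalized nucleon matrix elements, nor shown that $\vec S_g$ approaches the
measured gluon helicity at infinite momentum. These questions can now be posed for a rotationally
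covariant gluon spin that involves no choice among Gribov copies.

\end{document}
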